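# Meissner stripes and phase-space electrostatics of interacting bosons in a long synthetic dimension of harmonic trap states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaking a harmonic trap turns its eigenstates into the sites of a synthetic dimension, along which contact collisions become long-ranged and state-changing. Reid *et al.* recently computed mean-field ground states of small hybrid Harper-Hofstadter (HH) systems of this kind. They found "Meissner stripe" states in two dimensions and no biased phase in the ladder, and they left open both the large-size limit and the physics beyond mean field. We treat both rigorously. For bosons, the interaction is exactly a Coulomb energy of the Husimi distribution, and so it extends to a convex function of the one-body density matrix. We use this to prove that the Meissner stripe is the unique mean-field ground state at arbitrarily large commensurate lengths, for every flux $p/q$ with $q\ge3$ and generic hopping ratio, provided the coupling is scaled suitably. The exact many-body ground state condenses into it at large atom number. For all stronger couplings we obtain the leading ground-state energy and density, and show that the biased ladder phase is absent. At fixed filling, the atoms spread like charge on a conducting disc, which excludes uniform quantum Hall liquids.

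## I. Introduction

A synthetic dimension is made by coupling a set of atomic states so that they behave as lattice sites [1]. The levels of a shaken harmonic trap give an unusually long one [2,3]. Its interactions are also unusual, since atoms in distant levels overlap in real space and can exchange trap quanta.

Reid, Middleton-Spencer, Salerno, Goldman and Price [4] studied these interactions by numerically minimizing the Gross-Pitaevskii (GP) energy. In a two-leg ladder with 59 trap states, they did not find the biased phase that ordinary contact interactions produce [5]. In two dimensions, at fluxes $1/3$, $1/4$ and $1/5$ and with a few tens of trap states, the usual vortex lattices [6] were often replaced by Meissner stripes. The outcome depended on the length, and they asked what happens in large systems and at strong coupling. Later work has considered contact interactions in coupled wires [7] and infinite-range density interactions along a synthetic dimension [8]. We know of no analytic result on the ground states of the model of Ref. [4].

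It is known that time averaging turns a contact interaction into a Coulomb-like interaction at large phase-space distances [9,10]. Liang, Marthaler and Guo also found that its direct and exchange parts are equal [11]. Our starting point is an exact version of this picture, which holds for all bosonic states and has a positive-definite kernel. It lets us use a convex relaxation of the kind introduced by Seiringer for rotating gases [12], together with Onsager's lower bound [13]. Classical electrostatic limits were derived in a related setting, quantum dots in strong fields, in Ref. [14].

Let $N$ be the number of trap states, $L$ the number of real sites, and $\bar g=g/L$, where $g$ is the GP coupling. As $N\to\infty$ we find the following regimes.

| Coupling | Ground state | Theorem |
|---|---|---|
| $\bar g\sim N^{-3/2}/\log N$ | Meissner stripe (2D lattice) | 3 |
| $N^{-3/2}/\log N\ll\bar g\ll N^{1/2}$ | all band minima occupied, density $\propto\lambda^{-1/2}$ | 2 |
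| $\bar g\sim N^{1/2}$ | classical Coulomb problem on a disc | 4(a) |
| $\bar g\gg N^{1/2}$, including fixed filling | density $\propto(N-\lambda)^{-1/2}$ | 4(b) |

Each row also describes the exact many-body ground state, under a stated condition on the atom number.

### Outline

Section II introduces the model and the exact form of the interaction. Section III treats the ladder and Section IV the 2D lattice. Section V discusses the scope of the results. The longer proofs are in Appendices A–E.

## II. Scheme

### A. Harper-Hofstadter physics

We use the model of Ref. [4], with the oscillator length set to one. Real sites are labelled by $n$ and trap states by $0\le\lambda<N$. The one-body Hamiltonian is

$$
(h\psi)_{n,\lambda}=-t\left(e^{-i\varphi n}\psi_{n,\lambda+1}+e^{i\varphi n}\psi_{n,\lambda-1}\right)-J\left(\psi_{n+1,\lambda}+\psi_{n-1,\lambda}\right),\tag{1}
$$

with $t,J>0$, $\varphi=2\pi\alpha$ and $\psi_{n,-1}=\psi_{n,N}=0$.

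On plane waves $e^{i\theta\lambda}$, it acts as an $L\times L$ matrix $h(\theta)$ with diagonal $-2t\cos(\theta-\varphi n)$ and hopping $-J$. By the Perron–Frobenius theorem, the lowest eigenvalue $\epsilon(\theta)$ is simple and has a positive unit eigenvector $v(\theta)$. We write $E_0=\min\epsilon$, so that $h\ge E_0$.

### B. Interactions along a synthetic dimension of harmonic trap states

In the rotating-wave approximation, the two-body interaction $V$ is the part of $\delta(y_1-y_2)$ that conserves $\lambda_1+\lambda_2$ [2,4]. The GP functional and the Hamiltonian of $M$ bosons are

$$
\mathcal E[\psi]=\langle\psi,h\psi\rangle+\frac g2\sum_n\langle\psi_n\otimes\psi_n,V\,\psi_n\otimes\psi_n\rangle,\qquad
H_M=\sum_i h_i+\frac gM\sum_{i<j}\delta_{n_in_j}V_{ij}.\tag{2}
$$

Here $\|\psi\|=1$ and $g>0$. Let $E_{\rm GP}=\min\mathcal E$, and let $E_M$ be the ground-state energy of $H_M$ per particle. Product states give $E_M\le E_{\rm GP}$.

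For a phase-space point $z$ with polar coordinates $(r,\theta)$, put $s=r^2/2$ and define the coherent state

$$
|z\rangle=\sum_{\lambda\ge0}c_\lambda(s)e^{i\theta\lambda}|\lambda\rangle,\qquad c_\lambda(s)=\left(e^{-s}s^\lambda/\lambda!\right)^{1/2}.
$$

The available trap states fill a disc of radius $R=\sqrt{2N}$, and momentum along $\lambda$ is the polar angle. A one-body density matrix $\gamma$, with $\operatorname{Tr}\gamma=1$, has the matrix-valued Husimi measure

$$
d\mathsf m_{nn'}=\langle n,z|\gamma|n',z\rangle\,\frac{d^2z}{2\pi},\qquad \mu_n=\mathsf m_{nn}.
$$

Let $\xi$ be a standard Gaussian variable, and define a softened Coulomb kernel and its energy by

$$
w(r)=\mathbb E\,\frac1{\sqrt{r^2+\xi^2}}=\sqrt{\frac2\pi}\int_0^\infty\frac{e^{-\tau^2r^2/2}}{\sqrt{1+\tau^2}}\,d\tau,\qquad
\mathcal D(\mu,\mu')=\iint w(|z-z'|)\,d\mu\,d\mu'.\tag{3}
$$

We abbreviate $\mathcal D(\mu)=\mathcal D(\mu,\mu)$. The kernel is decreasing and obeys $(r^2+1)^{-1/2}\le w(r)\le1/r$. It is positive definite, being a mixture of Gaussians.

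**Theorem 1.** *Let $C_0=\sqrt2\,\pi^{-3/2}$ and*

$$
\mathcal F[\gamma]=\operatorname{Tr}h\gamma+\frac g\pi\sum_n\mathcal D(\mu_n).\tag{4}
$$

*For every system size:*

*(a) $\mathcal F$ is convex, and $\mathcal F[\,|\psi\rangle\langle\psi|\,]=\mathcal E[\psi]$.*

*(b) $E_{\rm GP}\le\mathcal F[\gamma]+C_0g\operatorname{Tr}\gamma^2$ for every $\gamma$.*

*(c) Every $M$-boson state with one-body density matrix $\gamma$ satisfies $\langle H_M\rangle/M\ge\mathcal F[\gamma]-C_0g/M$.*

*Proof of (a).* The operator $V$ acts only on the relative oscillator and is diagonal in its level $m$. Its eigenvalues are the analogues of Haldane's pseudopotentials [15]. They equal $|\langle y=0|m\rangle|^2/\sqrt2$, so they vanish for odd $m$, while

$$
V_m=\frac{\Gamma(\frac{m+1}2)}{\sqrt2\,\pi\,\Gamma(\frac m2+1)}\qquad(m\text{ even}).
$$

Now consider

$$
W=\frac2\pi\iint w(|z_1-z_2|)\,|z_1,z_2\rangle\langle z_1,z_2|\,\frac{d^2z_1\,d^2z_2}{(2\pi)^2}.
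$$

The relative oscillator has $s=|z_1-z_2|^2/4$, and $\int e^{-2\tau^2s}c_m(s)^2ds=(1+2\tau^2)^{-m-1}$. Hence $W$ is also diagonal in $m$. The substitution $y=(1+2\tau^2)^{-1}$ gives

$$
W_m=\Big(\frac2\pi\Big)^{3/2}\!\int_0^\infty\!\frac{d\tau}{(1+2\tau^2)^{m+1}\sqrt{1+\tau^2}}
=C_0\int_0^1\!\frac{y^m\,dy}{\sqrt{1-y^2}}
=\frac{\Gamma(\frac{m+1}2)}{\sqrt2\,\pi\,\Gamma(\frac m2+1)}.
$$

Two bosons on the same site have even $m$, so $V$ may be replaced by $W$ in Eq. (2). This gives the identity, and convexity follows from the positive definiteness of $w$. ∎

Parts (b) and (c) are proved in Appendix A.

### C. Methods and observables

Write $\operatorname{Op}(\Phi)=\int\Phi(z)|z\rangle\langle z|\,d^2z/2\pi$, and let $P$ project onto $0\le\lambda<N$. The mean-field operator of $\gamma$ is

$$
\mathcal K_\gamma=h+\frac{2g}\pi\bigoplus_nP\operatorname{Op}(w*\mu_n)P .
$$

Expanding Eq. (4) gives

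$$
\mathcal F[\gamma']=\mathcal F[\gamma]+\operatorname{Tr}\mathcal K_\gamma(\gamma'-\gamma)+\frac g\pi\sum_n\mathcal D(\mu_n'-\mu_n).\tag{5}
$$

A minimizer of $\mathcal F$ is therefore supported in the lowest eigenspace of its own $\mathcal K_\gamma$. Since the last term is nonnegative, Eq. (5) and Theorem 1(c) give a test of global optimality at any finite size.

**Corollary.** *Suppose that $\psi_*$ is the nondegenerate ground state of its own mean-field operator, with gap $\Delta$. Then $\psi_*$ is the unique GP ground state up to a phase. In every ground state of $H_M$, the fraction of atoms outside $\psi_*$ is at most $C_0g/(M\Delta)$.*

Our observables are the density, the currents, and the distribution of the momentum $\theta$ summed over $n$. Limits are taken as $N\to\infty$ at fixed $t,J,\alpha$. The symbol $C$ denotes positive constants independent of $N$.

## III. HH ladder with synthetic-dimension interactions

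### A. Single-particle physics

For the two-leg ladder with $0<\alpha<1/2$, the band $\epsilon(\theta)$ has one minimum when $J>J_c=2t\tan\pi\alpha\sin\pi\alpha$ and two when $J<J_c$ [4,5]. In both cases they are nondegenerate, meaning $\epsilon''>0$. When there are two, their eigenvectors are related by exchanging the legs. The biased phase corresponds to occupying only one of them.

Our result holds for any fixed $L$ for which the minima $\theta_j$ are nondegenerate. Set

$$
v_j=v(\theta_j),\qquad I_j=\sum_nv_j(n)^4,\qquad \varkappa=\Big(\sum_jI_j^{-1}\Big)^{-1},\qquad m_j=\varkappa/I_j .
$$

### B. Synthetic-dimension interactions

**Theorem 2.** *Suppose that $gN^{3/2}\log N\to\infty$ and $g/\sqrt N\to0$, and let $\ell=\log\min(N,\sqrt N/g)$. The following hold for all GP ground states, and for all ground states of $H_M$ with $M\ge\sqrt N$.*

*(a) The energy per particle is*

$$
E=E_0+(1+o(1))\,\frac{\varkappa\,g\,\ell}{\pi\sqrt{2N}}.\tag{6}
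$$

*(b) The momentum distribution converges weakly to $\sum_jm_j\delta_{\theta_j}$. The distribution of $n$ and $\sigma=\lambda/N$ converges weakly to*

$$
\sum_jm_j\,v_j(n)^2\,\frac{d\sigma}{2\sqrt\sigma}.\tag{7}
$$

*(c) Let $g$ be fixed and $\varepsilon>0$. The fraction of atoms with momentum within $N^{-1/4+\varepsilon}$ of the minima tends to one. The fraction in any interval of length $N^{-1/4-\varepsilon}$ tends to zero.*

The proof is in Appendix C. The mechanism is that the atoms in each band minimum form a thin radial needle in phase space. The Coulomb self-energy of a needle exceeds its interaction with another needle by a logarithmic factor, so the atoms spread over all minima. Each needle is uniformly charged, which gives Eq. (7).

For the ladder with $J<J_c$, the two weights are $m_j=1/2$. **The density bias between the legs therefore vanishes for every fixed $J\ne J_c$.** The proof uses only the energy to the accuracy of Eq. (6), so it also excludes nearly degenerate states with broken leg symmetry. Theorem 4 below extends this conclusion to all larger couplings.

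## IV. 2D Harper-Hofstadter lattice with synthetic-dimension interactions

### A. Single-particle physics

Let $\alpha=p/q$ in lowest terms with $q\ge3$. Take periodic boundaries along $n$, with $L$ a multiple of $q$. The substitution

$$
\psi_{n,\lambda}=L^{-1/2}e^{in(\varphi\lambda+k)}\phi_\lambda,\qquad k\in2\pi\mathbb Z/L,\tag{8}
$$

decomposes $h$ into sectors $h_k=PH_kP$, where

$$
(H_k\phi)_\lambda=-t(\phi_{\lambda+1}+\phi_{\lambda-1})-2J\cos(\varphi\lambda+k)\,\phi_\lambda .
$$

The lowest band of a periodic Jacobi operator with negative hopping has a single, nondegenerate minimum in its Brillouin zone, with a positive periodic eigenvector [16]. Fourier transformation over one period exchanges the roles of $n$ and $\lambda$. It follows that $\epsilon(\theta)$ has its minima exactly at $\theta_j=\varphi j$. Likewise, the bottom $e(k)$ of the spectrum of $H_k$ has its minima, equal to $E_0$, exactly at $k=\varphi l$. Here $j,l\in\mathbb Z_q$, and all these minima are nondegenerate.

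A state (8) with $k=\varphi l$ and real $\phi$ is a *Meissner stripe*. Its density $\phi_\lambda^2/L$ is independent of $n$, and its currents along $\lambda$ vanish. Row $\lambda$ carries the current $(2J/L)\phi_\lambda^2\sin\varphi(\lambda+l)$ along $n$.

Let $u_\lambda=\sum_j\hat u_je^{i\theta_j\lambda}$ be the positive, even, $q$-periodic solution of $H_0u=E_0u$, normalized by $\sum_j|\hat u_j|^2=1$. Define

$$
\iota=\sum_j|\hat u_j|^4,\qquad \frac ta=\frac1q\sum_{\lambda=0}^{q-1}\frac1{u_\lambda u_{\lambda+1}},\qquad X_{\lambda+1}-X_\lambda=\frac a{t\,u_\lambda u_{\lambda+1}},\quad X_0=0.
$$

Then $X_\lambda=\lambda+\beta_\lambda$, where $\beta$ is odd and $q$-periodic. Also $v_j(n)=\sqrt{q/L}\,\hat u_{n-j}$, so $\varkappa=\iota/L$.

### B. Meissner stripes

Suppose that $\bar gN^{3/2}\log N\to\eta\in(0,\infty)$. In this regime the interaction competes with the level spacing $N^{-2}$, and we do not assume that $\eta$ is small. Let $F$ be the positive minimizer of

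$$
\int_0^1\Big(aF'^2+\frac b2\sqrt\sigma\,F^4\Big)d\sigma,\qquad b=\frac{2\sqrt2}\pi\,\iota\,\eta,\tag{9}
$$

subject to $F(0)=F(1)=0$ and $\int F^2=1$. It is unique, since the functional is strictly convex in $F^2$. Define

$$
B_l=F'(0)^2\beta_{l-1}-F'(1)^2\beta_{l+N}.\tag{10}
$$

**Theorem 3.** *Let $N\to\infty$ in a fixed residue class modulo $q$, with $L=o(N^2)$ and $\bar g$ as above. Suppose that $B_l$ has a unique minimizer $l\in\mathbb Z_q$. Then, for all sufficiently large $N$:*

*(a) The GP ground state is unique up to a phase. It is exactly a Meissner stripe with $k=\varphi l$, and*

$$
\phi_\lambda=N^{-1/2}\left[u_{\lambda+l}F(\lambda/N)+o(1)\right]
$$

*uniformly in $\lambda$.*

*(b) In every ground state of $H_M$, the fraction of atoms outside this state is at most $C(g/M)\max(N^3,L^2)$.*

*For the commensurate lengths $N\equiv-1\pmod q$, the hypothesis on $B_l$ holds for every $\eta$ and all but finitely many values of $J/t$. It holds for every $J/t$ when $q=3$ or $4$, and for $\alpha=1/5$ at $J=t$.*

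The proof is in Appendix D. The last statement covers the three fluxes and the commensurability condition used in Ref. [4]. When $L\le N^{3/2}$, part (b) gives complete condensation as soon as $M/L\gg N^{3/2}/\log N$.

The stripe is selected at the ends of the synthetic dimension. The $q$ sectors have the same bulk energy, but the ends cut their density modulations at different points. This shifts their mean-field levels by $aB_l/N^3$. Shifts of this type are known for linear periodic media [17]. At commensurate lengths, the two ends would cancel without interactions. The weight $\sqrt\sigma$ in Eq. (9) makes $|F'(0)|>|F'(1)|$ and removes the cancellation.

### C. Stronger interactions

Theorem 2 applies to the 2D lattice with $m_j=1/q$ and $\varkappa g=\iota\bar g$. Here $L$ may even vary with $N$. One then replaces $g$ by $\bar g$ in the hypotheses and in $\ell$, requires $M\ge L\sqrt N$, and reads $n$ modulo $q$ (Appendix E).

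A stripe or vortex state with a fixed envelope $F(\lambda/N)$ has momentum peaks of width $1/N$. By Theorem 2(c), its occupation tends to zero at fixed $g$ and $L$. Thus, in the normalization of Ref. [4], **the stripe with a smooth envelope does not survive lengthening the synthetic dimension alone.** By Theorem 3, it does survive at fixed $g$ if $L$ grows in proportion to $N^{3/2}\log N$.

The remaining couplings are covered by the next result, which holds for both the ladder and the 2D lattice.

**Theorem 4.**

*(a) Let $L$ be fixed, $g/\sqrt N\to\kappa\in(0,\infty)$ and $M/\sqrt N\to\infty$. Then $E_{\rm GP}$ and $E_M$ converge to the minimum of*

$$
\int\operatorname{tr}\left[h(\theta)\,d\mathsf m\right]+\frac\kappa{\sqrt2\,\pi}\sum_n\iint\frac{d\mathsf m_{nn}(z)\,d\mathsf m_{nn}(z')}{|z-z'|}\tag{11}
$$

*over positive matrix-valued measures of total trace one on the closed unit disc. All minimizers have the same diagonal, and the ground-state measures $\mu_n$, rescaled by $R$, converge to it.*

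*(b) Let $L$ be arbitrary, $\bar g/\sqrt N\to\infty$ and $M/(L\sqrt N)\to\infty$. Then $E_{\rm GP}$ and $E_M$ both equal $(1+o(1))\,\bar g/\sqrt{8N}$. The ground-state distribution of $\sigma=\lambda/N$ converges to*

$$
\frac{d\sigma}{2\sqrt{1-\sigma}}.\tag{12}
$$

Part (b) includes the usual thermodynamic limit, with fixed filling $\nu=M/(LN)$ and fixed bare coupling $g_0=g/M$. For every $g_0>0$, however large, and at every flux,

$$
E_M=(1+o(1))\,g_0\nu\sqrt{N/8}.
$$

The energy is therefore superextensive, and the density is far from uniform. In particular, a fractional quantum Hall liquid that fills the lattice uniformly cannot be the ground state in this limit.

## V. Discussion and conclusions

We have determined the large-$N$ ground states of the hybrid HH model, from the coupling at which interactions first compete with the level spacing up to fixed filling. The results prove the existence of the Meissner stripe phase and the absence of the biased ladder phase observed in Ref. [4]. They also identify the scaling in which stripes persist, and extend these conclusions to the exact many-body problem.

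Theorems 2–4 are asymptotic. Theorems 2 and 3 use $\log N$ as a large parameter, and we have no explicit threshold for $N$. They therefore do not decide the particular small systems of Ref. [4], although the Corollary provides a test for such cases. The smallness of the $N^{-3}$ selection energy may explain the near-degeneracies reported there, but we have not proved this.

We have also left open the case of ties in Eq. (10), and whether a period-$q$ modulation with a rough envelope remains in the regime of Theorem 2. All statements concern the rotating-wave model (2). At fixed filling, its physical use requires a trap frequency large compared with $g_0\nu\sqrt N$. Since Eq. (12) results from a Coulomb charging energy, it would be natural to ask whether a compensating potential along $\lambda$ can restore quantum Hall states.

## Appendix A: Proof of Theorem 1(b) and (c)

We have $\operatorname{Op}(e^{i\zeta\cdot z})=e^{-|\zeta|^2/4}U_\zeta$, where $U_\zeta$ is a unitary displacement operator. Fourier transforming the Gaussians in Eq. (3) gives

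$$
W=\int U_\zeta\otimes U_\zeta^\dagger\,d\omega(\zeta),\qquad \omega\ge0,\qquad \int d\omega=\Big(\frac2\pi\Big)^{3/2}\int_0^\infty\frac{d\tau}{(1+\tau^2)^{3/2}}=2C_0 .
$$

For (b), diagonalize $\gamma=\sum_ip_i|e_i\rangle\langle e_i|$. Let $\psi=\sum_i\sqrt{p_i}\,e^{i\vartheta_i}e_i$, with independent uniform phases $\vartheta_i$. Then $\|\psi\|=1$, and the average of $|\psi\rangle\langle\psi|$ is $\gamma$. If $P_{12}$ exchanges the two particles, then

$$
\mathbb E\,|\psi\otimes\psi\rangle\langle\psi\otimes\psi|=(1+P_{12})\,\gamma\otimes\gamma-\sum_ip_i^2|e_i\otimes e_i\rangle\langle e_i\otimes e_i| .
$$

The last term only lowers the energy, because $W\ge0$. The direct term gives $\mathcal F[\gamma]$. With $\gamma_n=\langle n|\gamma|n\rangle$, the exchange term is

$$
\frac g2\sum_n\int\operatorname{Tr}\big(U_\zeta\gamma_nU_\zeta^\dagger\gamma_n\big)\,d\omega\le C_0g\operatorname{Tr}\gamma^2 .
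$$

Some choice of phases does at least as well as the average.

For (c), let $\rho_{n\zeta}=\sum_i\big(|n\rangle\langle n|\otimes U_\zeta\big)_i$. Then

$$
\sum_{i\ne j}\delta_{n_in_j}W_{ij}=\sum_n\int\rho_{n\zeta}\rho_{n\zeta}^\dagger\,d\omega-2C_0M .
$$

The claim follows from $\langle\rho\rho^\dagger\rangle\ge|\langle\rho\rangle|^2$. ∎

## Appendix B: Phase-space estimates

Let $(S\phi)_\lambda=\phi_{\lambda+1}$ and $\nabla=S-1$, and put $c_\lambda=0$ for $\lambda<0$. We first note that

$$
\int_0^\infty|\nabla^mc_\lambda(s)|^2ds\le C(1+|\lambda|)^{-m},\qquad m\le3.\tag{B1}
$$

To see this, extend $c_\lambda$ to real $\lambda\ge0$. Then $\partial_\lambda c=Yc/2$, where $Y=\log s-\Psi(\lambda+1)$ and $\Psi$ is the digamma function. Under the probability measure $c_\lambda^2ds$, the variable $Y$ has mean zero, and its higher cumulants are $\Psi^{(i-1)}(\lambda+1)=O((1+\lambda)^{1-i})$. Hence $\int|\partial_\lambda^mc|^2ds=O((1+\lambda)^{-m})$. Finite differences are averages of these derivatives, which gives Eq. (B1).

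**Lemma 1.** *For $s_0\ge1$,*

$$
\int_{s>s_0}\operatorname{tr}\left[(h(\theta)-E_0)\,d\mathsf m\right]\le\operatorname{Tr}(h-E_0)\gamma+C/s_0 .
$$

*Proof.* We use IMS localization [18]. The functions $c_\lambda(s)$ with $s>s_0$, together with $\chi_\lambda=(\int_0^{s_0}c_\lambda^2ds)^{1/2}$, form a quadratic partition of unity in $\lambda$. Localizing $h$ with them reduces the hopping on the bond $(\lambda,\lambda+1)$ by the fraction

$$
\tfrac12\int_{s_0}^\infty|\nabla c_\lambda|^2ds+\tfrac12|\nabla\chi_\lambda|^2 .
$$

For $\lambda\ge s_0/2$ this is $O(1/s_0)$, by Eq. (B1) and the triangle inequality. For smaller $\lambda$ it is exponentially small in $s_0$. Discard the nonnegative term $\chi(h-E_0)\chi$ and apply Parseval's identity to the others. ∎

**Lemma 2.** *Consider states on a single real site.*

*(i) If $\gamma_{\lambda\lambda}\le C/N$ for all $\lambda$, then the Husimi measure satisfies $\sup(w*\mu)\le C\log N/\sqrt N$.*

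*(ii) Let $\chi_\lambda=N^{-1/2}\big[f(\lambda/N)\sum_jx_je^{i\theta_j\lambda}+o(1)\big]$ uniformly, where $f$ is continuous and the $\theta_j$ are finitely many distinct angles. Let $\tilde\chi$ have the same form, with $\tilde f$ and $\tilde x_j$. Then*

$$
\mathcal D(\mu_\chi,\mu_{\tilde\chi})=\sqrt{\frac2N}\,\log N\,\Big[\sum_j|x_j\tilde x_j|^2\int_0^1\sqrt\sigma\,|f\tilde f|^2d\sigma+o(1)\Big].
$$

*Proof.* (i) The radial density of $\mu$ is $r\sum_{\lambda<N}\gamma_{\lambda\lambda}c_\lambda(s)^2\le C/\sqrt N$. Now use $w(|z-z'|)\le w(|r-r'|)$, together with $\int_0^Rw\le C\log N$ and $w(R)\le1/R$.

(ii) By the proof of (i), changing either measure by $\varepsilon$ in total variation changes $\mathcal D$ by $O(\varepsilon\log N/\sqrt N)$, as long as the radial bound is kept. We may thus drop the $o(1)$ terms and take $f,\tilde f\in C_c^\infty(0,1)$.

For $s$ of order $N$, Stirling's formula shows that $c_\lambda(s)$ is within $o(1)$, in $\ell^2$, of $(2\pi s)^{-1/4}e^{-(\lambda-s)^2/4s}$. The envelope varies by $O(N^{-1/2})$ across this Gaussian. Up to $o(1)$ in total variation, $\mu_\chi$ is therefore a sum of needles along the angles $\theta_j$. Each has a Gaussian transverse profile of variance $1/2$ and the line density

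$$
\varrho_j(r)=|x_j|^2\,\frac rN\,\big|f(r^2/2N)\big|^2 .
$$

Needles at different angles contribute $O(1/R)$. For equal angles, integrating $w$ along the needle gives $(2\log R+o(\log R))\int\varrho_j\tilde\varrho_j\,dr$, with an additive error $O(1/R)$. The substitution $\sigma=r^2/2N$ yields the result. ∎

We will also use trial density matrices of the form

$$
\gamma=\int\mathsf f(z)\otimes|z\rangle\langle z|\,d^2z,\tag{B2}
$$

where $\mathsf f\ge0$ is a matrix-valued density of total trace one, supported in $r\le(1-\varepsilon)R$. Projecting with $P$ and renormalizing causes only exponentially small errors. These states have three properties.

- The kinetic energy is $\int\operatorname{tr}[h(\theta)\mathsf f]\,d^2z$, up to an error $C\int\operatorname{tr}\mathsf f\,(1+s)^{-1}d^2z$. Indeed, Jensen's inequality gives $\sqrt{s/(s+1)}\le\sum_\lambda c_\lambda c_{\lambda+1}\le1$.
- Each $\mathcal D(\mu_n)$ is at most the bare $1/r$ energy of $\mathsf f_{nn}$. This follows from convexity and $w\le1/r$, because $\mu_n$ is a Gaussian smoothing of $\mathsf f_{nn}$.
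- $\operatorname{Tr}\gamma^2\le\|\gamma\|\le2\pi\sup\|\mathsf f\|$.

## Appendix C: Proof of Theorem 2

Note that $\ell\to\infty$ and $e^{-\ell}=\max(1/N,g/\sqrt N)$.

**Upper bound for $g\le N^{-1/2}$.** Here $\ell=\log N$. Take

$$
\psi_{n,\lambda}=N^{-1/2}f(\lambda/N)\sum_j\sqrt{m_j}\,v_j(n)e^{i\theta_j\lambda},
$$

with $f\in C_c^\infty(0,1)$ and $\int f^2=1$. Its norm tends to one. Each term has kinetic energy $O(N^{-2})$ above $E_0$, because $\langle v_j,(h(\theta)-E_0)v_j\rangle=O(|\theta-\theta_j|^2)$. The same bound then holds for their sum, and it is negligible by hypothesis.

Since $\sum_jm_j^2I_j=\varkappa$, Lemma 2 gives the interaction energy

$$
\frac{g\varkappa}\pi\sqrt{\frac2N}\,\log N\Big[\int\sqrt\sigma f^4\,d\sigma+o(1)\Big].
$$

Letting $f^2$ approach $1/(2\sqrt\sigma)$ makes the integral approach $1/2$, as required.

**Upper bound for $g>N^{-1/2}$.** Use Eq. (B2) with $\mathsf f=\sum_jm_jf_j\,v_jv_j^{T}$. Here $f_j$ is the uniform probability density on a rectangle along the ray $\theta_j$, extending from $\varepsilon R$ to $(1-\varepsilon)R$, with width $e^{-\ell/2}R$.

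The kinetic energy above $E_0$ is $O(e^{-\ell})=O(g/\sqrt N)$. Each rectangle has Coulomb self-energy $(\ell+O(1))/((1-2\varepsilon)R)$, and different rectangles interact with energy $O(1/R)$. Moreover, $\operatorname{Tr}\gamma^2=O(e^{\ell/2}/N)=O(N^{-1/2})$. Theorem 1(b) gives the upper bound in Eq. (6) on letting $\varepsilon\to0$.

**Concentration.** Let $\gamma$ belong to one of the ground states in the theorem. By Theorem 1 and the upper bound,

$$
\mathcal F[\gamma]\le E_0+(1+o(1))\frac{\varkappa g\ell}{\pi R}.\tag{C1}
$$

In particular, $\sum_n\mathcal D(\mu_n)\le C\ell/R$. Put $s_0=N/\ell^4$. On the disc $s<s_0$ the kernel is at least $\ell^2/(3R)$, so this disc has weight $O(\ell^{-1/2})$. Lemma 1 gives

$$
\int_{s>s_0}\operatorname{tr}\left[(h(\theta)-E_0)\,d\mathsf m\right]\le C\ell^4e^{-\ell}.\tag{C2}
$$

Set $\delta=\ell^3e^{-\ell/2}$. By Eq. (C2), all but $o(1)$ of the weight lies in the wedges $|\theta-\theta_j|\le\delta$, $r\le2R$, and in the lowest band of $h(\theta)$. The weight beyond $(1+\varepsilon)R$ also vanishes for every $\varepsilon>0$.

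Let $\nu_{nj}$ be the distribution of $\rho=r/R$ under the restriction of $\mu_n$ to wedge $j$. Along a subsequence, $\nu_{nj}\to v_j(n)^2\nu_j$ weakly. The measures $\nu_j$ are supported in $[0,1]$, and their masses $\tilde m_j$ sum to one.

**Lower bound.** Since $\delta R\ge1$, we have $w(r)\ge(r^2+\delta^2R^2)^{-1/2}$. Within a wedge, $|z-z'|^2\le R^2[(\rho-\rho')^2+16\delta^2]$. Dropping all other pairs of points gives

$$
R\,\mathcal D(\mu_n)\ge\sum_j\iint\frac{d\nu_{nj}\,d\nu_{nj}}{\sqrt{(\rho-\rho')^2+17\delta^2}}=\sum_j\int2K_0\big(\sqrt{17}\,\delta|\xi|\big)\,|\hat\nu_{nj}(\xi)|^2\frac{d\xi}{2\pi}.
$$

The Bessel function $K_0$ is positive, and $2K_0(\sqrt{17}\delta|\xi|)/\ell\to1$ for $\xi\ne0$. Fatou's lemma and Plancherel's theorem show that each $\nu_j$ has a square-integrable density. Together with the Cauchy–Schwarz inequality, they give

$$
\liminf\frac R\ell\sum_n\mathcal D(\mu_n)\ge\sum_jI_j\int_0^1\nu_j(\rho)^2d\rho\ge\sum_jI_j\tilde m_j^2\ge\varkappa .\tag{C3}
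$$

This proves (a). By Eq. (C1), equality holds throughout, which forces $\nu_j=m_j\,d\rho$. For a given $\lambda$, the Husimi variable $s$ has mean and variance $\lambda+1$. Thus $\lambda/N$ and $\rho^2$ have the same limiting distribution, which proves Eq. (7).

**Momentum distribution.** Its Fourier coefficients are $\sum_{n,\lambda}\gamma_n(\lambda+d,\lambda)$. Those of the Husimi angle contain the additional factor

$$
\int c_\lambda c_{\lambda+d}\,ds=1-O\big(d^2/(1+\lambda)\big),
$$

by Eq. (B1). The weight at $\lambda<s_0/2$ is $o(1)$, so the two coefficients differ by at most $o(1)+Cd^2/s_0$. This completes (b).

The first claim in (c) follows from $\operatorname{Tr}(h-E_0)\gamma\le C\log N/\sqrt N$ and Chebyshev's inequality.

For the second, we may take $\varepsilon<1/4$. Suppose that, along a subsequence, an interval of length $N^{-1/4-\varepsilon}$ has weight bounded away from zero. Test both angular distributions with a Fejér kernel of height one and degree $\lfloor N^{1/4+\varepsilon}\rfloor$, centred on that interval. The comparison of Fourier coefficients shows that a Husimi wedge of half-angle $\delta'=CN^{-1/4-\varepsilon}$ also has weight bounded away from zero.

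Equation (C3) used only the part $(r^2+\delta^2R^2)^{-1/2}$ of $w$. The remainder is nonnegative everywhere. On the narrow wedge, with $r\le2R$, it is at least

$$
R^{-1}\Big\{\big[(\rho-\rho')^2+17\delta'^2\big]^{-1/2}-\big[(\rho-\rho')^2+\delta^2\big]^{-1/2}\Big\}.
$$

The expression in braces has Fourier transform $2K_0(\sqrt{17}\delta'|\xi|)-2K_0(\delta|\xi|)$. This is nonnegative and asymptotic to $2\varepsilon\log N$. By Fatou's lemma it adds a strictly positive amount to Eq. (C3), contradicting Eq. (C1). ∎

## Appendix D: Proof of Theorem 3

**Step 1: Reduction to $q$ sectors.** The magnetic translation $\psi_{n,\lambda}\mapsto e^{-i\varphi\lambda}\psi_{n+1,\lambda}$ preserves $\mathcal F$, since $w$ is rotation invariant. By convexity, there is a minimizer of the form $\gamma=\bigoplus_k\gamma^{(k)}$. Let $\bar\mu$ be the Husimi measure of $\bar\gamma=\sum_k\gamma^{(k)}$. Then

$$
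\mathcal K_\gamma=\bigoplus_k(h_k+A),\qquad A=\frac{2\bar g}\pi P\operatorname{Op}(w*\bar\mu)P .
$$

The operator $A$ is the same in every sector. By Section II C, it suffices to show that $\mathcal K_\gamma$ has a simple ground state in the stated sector, with gap at least $C^{-1}\min(N^{-3},L^{-2})$.

Let $u^k$ be the normalized positive periodic solution of $H_ku^k=e(k)u^k$. For $\phi=u^kf$,

$$
\langle\phi,(h_k-e(k))\phi\rangle=t\sum_\lambda u^k_\lambda u^k_{\lambda+1}|\nabla f_\lambda|^2,\qquad f_{-1}=f_N=0.\tag{D1}
$$

A smooth trial envelope and Lemma 2(i) give $\min\mathcal F\le E_0+CN^{-2}$. Equation (D1) also implies $|\phi_\lambda|^2\le CN\langle\phi,(h_k-E_0)\phi\rangle$. Hence $\bar\gamma_{\lambda\lambda}\le C/N$, and Lemma 2(i) gives

$$
\|A\|\le\frac{2\bar g}\pi\sup(w*\bar\mu)\le CN^{-2}.\tag{D2}
$$

Let $\Lambda(k)$ be the lowest eigenvalue of $h_k+A$, so that $0\le\Lambda(k)-e(k)\le CN^{-2}$. Suppose that $k$ lies at distance $d>0$ from the nearest $\varphi l$. Then $u^k=u^{\varphi l}(1+O(d))$ and $e(k)\ge E_0+d^2/C$. If $u^kf$ is the ground state in sector $k$, we use $u^{\varphi l}f$ as a trial state in sector $\varphi l$. Equations (D1) and (D2) give

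$$
\Lambda(k)-\Lambda(\varphi l)\ge d^2/C-CdN^{-2}.
$$

Since $d\ge2\pi/L\gg N^{-2}$, the right side is at least $1/(CL^2)$. Only the sectors $k=\varphi l$ remain.

**Step 2: Low-lying eigenvectors.** Let $\phi=u_{\lambda+l}f_\lambda$ be a normalized eigenvector of $h_{\varphi l}+A$ with eigenvalue $\Lambda\le E_0+CN^{-2}$. The number of such eigenvalues is bounded, by comparing Eq. (D1) with the Dirichlet Laplacian. Put $G_\lambda=\nabla f_\lambda/\nabla X_{\lambda+l}$ for $-1\le\lambda<N$. The eigenvalue equation becomes

$$
a(G_\lambda-G_{\lambda-1})=u_{\lambda+l}\big[(A+E_0-\Lambda)\phi\big]_\lambda,\qquad0\le\lambda<N.\tag{D3}
$$

On this interval, $\|G\|\le C/N$ and $\|\nabla G\|\le C/N^2$. Thus $N^{3/2}G$, as a function of $\lambda/N$, is bounded in the discrete $H^1$ norm and converges uniformly along a subsequence.

The sequence $\nabla X$ is periodic with mean one. Summation therefore shows that $N^{1/2}f$ converges uniformly to a function $\tilde F$ with $\tilde F(0)=\tilde F(1)=0$, and that the limit of $N^{3/2}G$ is $\tilde F'$. At bounded distance from the lower and upper ends, respectively,

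$$
\begin{aligned}
N^{3/2}\phi_\lambda&=u_{\lambda+l}(X_{\lambda+l}-X_{l-1})\,\tilde F'(0)+o(1),\\
N^{3/2}\phi_\lambda&=u_{\lambda+l}(X_{\lambda+l}-X_{N+l})\,\tilde F'(1)+o(1).
\end{aligned}\tag{D4}
$$

Extend $\phi$ and $G$ by zero to $\mathbb Z$. The two jumps of $G$ have size $O(N^{-3/2})$. Since $(S^q-1)\phi$ is a sum of shifts of $G$ with periodic coefficients,

$$
|\phi_\lambda|\le C(1+|\lambda|)N^{-3/2},\qquad\|(S^q-1)\phi\|_\infty+\|(S^q-1)^2\phi\|_2\le CN^{-3/2}.\tag{D5}
$$

**Step 3: The envelope.** The operator $\bar\gamma$ is a mixture of boundedly many such eigenvectors. Pass to a subsequence on which their weights and envelopes converge, and let $\varrho$ be the weighted mean of the limits $|\tilde F|^2$.

By Lemma 2(ii) and polarization, the matrix elements of $N^2A$ between states of this form converge to those of multiplication by $b\sqrt\sigma\varrho$. Summing Eq. (D3) against smooth test functions shows that each $\tilde F$ is a Dirichlet eigenfunction of

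$$
\mathcal L=-a\,\partial_\sigma^2+b\sqrt\sigma\,\varrho ,
$$

with eigenvalue $\lim N^2(\Lambda-E_0)$.

Conversely, take the trial states $N^{-1/2}u_{\lambda+l}\,\zeta(X_{\lambda+l}/N)$ with $\zeta\in C_c^\infty(0,1)$. Their energies above $E_0$, multiplied by $N^2$, converge to $\langle\zeta,\mathcal L\zeta\rangle$. So in each sector the lowest eigenvector has as its limit the ground state of $\mathcal L$. That ground state is simple, and orthogonal eigenvectors have orthogonal limits. The gap within each sector is therefore at least $1/(CN^2)$.

It follows that $\varrho$ is the square of the ground state of $\mathcal L$. By convexity, that state minimizes Eq. (9), so it equals $F$. The limit is thus independent of the subsequence, and we choose all phases so that $\tilde F=F$.

**Step 4: Splitting between sectors.** Let $\phi,\phi'$ be the ground states in sectors $l$ and $l'=l+m$, where $0<m<q$, with eigenvalues $\Lambda,\Lambda'$. Define

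$$
T=\Big(1-\frac mq\Big)S^m+\frac mq\,S^{m-q}.
$$

Then $TH_{\varphi l}=H_{\varphi l'}T$ and $\langle\phi',T\phi\rangle\to1$. On the whole line,

$$
(H_{\varphi l}+A-\Lambda)\phi=y,\qquad y=-t\big(\phi_0\delta_{-1}+\phi_{N-1}\delta_N\big),
$$

and similarly for $\phi'$. This gives the exact identity

$$
(\Lambda'-\Lambda)\langle\phi',T\phi\rangle=\langle\phi',Ty\rangle-\langle y',T\phi\rangle-\langle\phi',[T,A]\phi\rangle.\tag{D6}
$$

Put $\beta^-=\beta_{l'-1}-\beta_{l-1}$ and $\beta^+=\beta_{N+l'}-\beta_{N+l}$. We evaluate the first two terms on the right using Eq. (D4), with errors $o(N^{-3})$. The lower end contributes

$$
\frac{aF'(0)^2}{N^3}\Big[-\frac mq(q-m-\beta^-)+\Big(1-\frac mq\Big)(m+\beta^-)\Big]=\frac{aF'(0)^2}{N^3}\,\beta^-,
$$

and the upper end contributes

$$
\frac{aF'(1)^2}{N^3}\Big[-\Big(1-\frac mq\Big)(m+\beta^+)+\frac mq(q-m-\beta^+)\Big]=-\frac{aF'(1)^2}{N^3}\,\beta^+ .
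$$

Their sum is $a(B_{l'}-B_l)/N^3$.

To bound the commutator, introduce the self-adjoint filters

$$
\Pi_j=\frac1q\sum_{|d|<q}\Big(1-\frac{|d|}q\Big)e^{-i\theta_jd}S^d .
$$

They satisfy $\sum_j\Pi_j=1$ and $\sum_je^{i\theta_jm}\Pi_j=T$. Hence

$$
[T,A]=\sum_{j\ne j'}\big(e^{i\theta_{j'}m}-e^{i\theta_jm}\big)\Pi_{j'}A\,\Pi_j .
$$

Let $\nabla_j=e^{-i\theta_j}S-1$. The operator $\nabla_j\Pi_j$ is a finite sum of shifts times $S^q-1$. The operator $\nabla_j^2\Pi_j$ is a constant times a shift of $(S^q-1)^2$. By Eq. (D5), the vector $\xi=P\Pi_j\phi$ therefore obeys

$$
|\xi_\lambda|\le C(1+|\lambda|)N^{-3/2},\qquad\|\nabla_j\xi\|_\infty+\|\nabla_j^2\xi\|_2\le CN^{-3/2}.
$$

Here the projection $P$ changes only boundedly many entries, each of size $O(N^{-3/2})$. Parseval's identity, the discrete Leibniz rule and Eq. (B1) now give

$$
\begin{aligned}
\int|e^{i\theta}-e^{i\theta_j}|^6\,d\mu_\xi&=\int_0^\infty\big\|\nabla_j^3\big(c(s)\,\xi\big)\big\|_2^2\,ds\\
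&\le CN^{-3}\Big(1+\sum_{\lambda=1}^N\big(\lambda^{-2}+\lambda^{-1}\big)\Big)\le CN^{-3}\log N .
\end{aligned}
$$

The same bound holds for $\xi'=P\Pi_{j'}\phi'$, with $\theta_{j'}$ in place of $\theta_j$. For $j\ne j'$, the sum $|e^{i\theta}-e^{i\theta_j}|^3+|e^{i\theta}-e^{i\theta_{j'}}|^3$ is bounded below by a positive constant. Equation (D2) and the Cauchy–Schwarz inequality then yield

$$
|\langle\xi',A\xi\rangle|\le\frac C{N^2}\int|\langle z|\xi\rangle\langle z|\xi'\rangle|\,d^2z\le CN^{-7/2}\sqrt{\log N}.
$$

The commutator term in Eq. (D6) is thus $o(N^{-3})$, and

$$
\Lambda'-\Lambda=aN^{-3}\big(B_{l'}-B_l+o(1)\big).
$$

If $B_l$ has a unique minimizer, $\mathcal K_\gamma$ has a simple ground state with the required gap. Then $\gamma$ is the projector onto that state, and the Corollary applies. Conjugating $\phi$ preserves the GP energy, so uniqueness makes $\phi$ real up to a phase. This proves (a) and (b).

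**Step 5: Commensurate lengths.** Multiply the Euler–Lagrange equation of Eq. (9) by $F'$ and integrate. This gives

$$
a\big[F'(0)^2-F'(1)^2\big]=\frac b4\int_0^1\sigma^{-1/2}F^4\,d\sigma>0 .
$$

For $N\equiv-1\pmod q$, the quantity $B_l$ is therefore a positive multiple of $\beta_{l-1}$. It remains to check that $\beta$ has a unique minimum in each period.

The $\beta_\lambda$ are analytic, algebraic functions of $J/t>0$. As $J/t\to\infty$, perturbation theory shows that $u_\lambda$ is of exact order $(t/J)^{|\lambda|}$ for $|\lambda|\le q/2$. The bonds nearest $q/2$ then dominate the sum defining $a$, so $\beta_\lambda\to-\lambda$ for $|\lambda|<q/2$. These values are consequently distinct for all but finitely many $J/t$. For even $q$, the remaining value is $\beta_{q/2}=0$. Since $\beta$ is odd and $q\ge3$, its minimum is negative and unique.

For $q=3$ or $4$, the only possibly nonzero values are $\pm\beta_1$. Their vanishing would require $u_0=u_1$ or $u_0=u_2$, respectively. The equation $H_0u=E_0u$ excludes both when $J>0$.

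For $\alpha=1/5$ and $J=t=1$, the trial vector $(1,2,1)$ centred on $\lambda=0$ shows that $8/3<|E_0|$, while $|E_0|<4$. The equations at $\lambda=0$ and $\lambda=2$ give

$$
\frac{u_1}{u_0}=\frac{|E_0|-2}2<1,\qquad\frac{u_1}{u_2}=|E_0|+\frac{\sqrt5-1}2>3 .
$$

Hence $1/(u_0u_1)$ and $1/(u_1u_2)$ both lie below the period average of $1/(u_\lambda u_{\lambda+1})$. So $0>\beta_1>\beta_2$, and $\beta_2$ is the unique minimum. ∎

## Appendix E: Strong coupling and wide lattices

**Proof of Theorem 4(a).** Take a measure of finite energy in Eq. (11), which necessarily has no atom at the origin. Shrink it slightly and mollify it. This produces a bounded density supported inside the disc, whose energy exceeds the original by an arbitrarily small amount. Rescale it by $R$ and insert it in Eq. (B2). Then $g\operatorname{Tr}\gamma^2\to0$, and Theorem 1(b) gives the upper bound.

Conversely, the rescaled Husimi measures of ground states have weak limit points supported in the closed unit disc. The kernel $Rw(R\rho)$ increases to $1/\rho$ as $R\to\infty$. The lower limit of the interaction energy is therefore at least the second term of Eq. (11). In particular, a limit point has no atom at the origin. Lemma 1, with $s_0=\sqrt N$, gives the corresponding bound on the kinetic energy. Theorem 1(c) covers $H_M$, because $g/M\to0$.

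Every limit point thus minimizes Eq. (11). The diagonal of a minimizer is unique, because the kernel $1/r$ is strictly positive definite [19]. For the ladder, the symmetry $(n,\theta)\mapsto(1-n,\varphi-\theta)$ then forces equal populations on the legs $n=0,1$.

**Proof of Theorem 4(b).** The kinetic energy is bounded, and so is negligible. Convexity gives $g\sum_n\mathcal D(\mu_n)\ge\bar g\,\mathcal D(\sum_n\mu_n)$.

Among probability measures on the unit disc, the $1/r$ energy has minimum $\pi/2$. It is attained only by the density $(2\pi\sqrt{1-\rho^2})^{-1}$ [19]. The compactness argument of part (a) gives the lower bound $(1+o(1))\,\bar g/(2R)$. For $H_M$, the error $C_0g/M$ is negligible by hypothesis.

For the upper bound, use Eq. (B2) with $\mathsf f$ proportional to the identity matrix and approximating this density. The exchange error is $g\operatorname{Tr}\gamma^2=O(\bar g/N)$. Uniqueness of the minimizing density gives Eq. (12), with $\sigma=\rho^2$. At fixed $L$, equality in the convexity step also forces equal populations on all real sites. ∎

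**Theorem 2 for arbitrary $L$.** On the periodic lattice, let $\bar\mu_n$ be the sum of the $\mu_{n'}$ with $n'\equiv n\pmod q$. Convexity gives

$$
g\sum_{n'}\mathcal D(\mu_{n'})\ge q\bar g\sum_{n\in\mathbb Z_q}\mathcal D(\bar\mu_n).
$$

At each $z$, the Cauchy–Schwarz inequality shows that $\operatorname{tr}[h(\theta)\mathsf m]$ does not increase when $\mathsf m$ is replaced by the $q\times q$ matrix $(\sqrt{\bar\mu_n\bar\mu_{n'}})$, with $h(\theta)$ taken on $q$ sites. The lower-bound arguments of Appendix C thus reduce to $L=q$ with coupling $q\bar g$. The upper bound follows by repeating a GP state on $q$ sites periodically. The many-body error $C_0g/M$ is at most $C_0\bar g/\sqrt N$ when $M\ge L\sqrt N$. ∎
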